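\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ztau}{\Z[\tau]}
\newcommand{\btau}{\bar\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wNAF}{$w$\nobreakdash-NAF}

\begin{document}

\title[Non-Minimality of the Width-$w$ Non-adjacent Form]{%
  An Elementary Proof of the Non-Minimality\\
  of the Width-$w$ Non-adjacent Form\\
  for Trace One Bases of Arbitrary Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


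\keywords{$\tau$-adic expansions, non-adjacent form, Hamming weight,
  Koblitz curves, Voronoi cell}
\subjclass[2010]{11A63}

\begin{abstract}
  We study digit expansions whose base is a root of $X^2\pm X+q$ with
  $q\geq2$ and whose digits are minimal norm representatives. We show that
  the width-$w$ non-adjacent form, $w\geq2$, minimizes the Hamming weight
  exactly when $q=2$ and $w\in\{2,3\}$. Krenn and Ziegler proved this for
  $q\leq500$, and for arbitrary $q$ if $w\leq3$ or $w$ is very large, using
  linear forms in logarithms and extensive computations. The proof given here
  covers all $q$ and $w$. It rests on a point reflection and on congruences
  modulo~$2$, and it needs no computer.
\end{abstract}

\maketitle


\part{The Preparations}

\section{Introduction}\label{sec:intro}

Let $\tau$ be an imaginary quadratic integer, say $\tau^2-p\tau+q=0$, and let
$\cD\subseteq\Ztau$ be a finite set of digits with $0\in\cD$. If $\cD$ is
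large, then an element of $\Ztau$ has many expansions
\begin{equation*}
  \sum_{\ell\geq0}\sigma_\ell\tau^\ell,\qquad \sigma_\ell\in\cD,
\end{equation*}
and one asks for an expansion with as few nonzero digits as possible. The
question arises in elliptic curve cryptography. On a Koblitz curve, $\tau$
acts as the Frobenius endomorphism, which is fast to evaluate, while each
nonzero digit of a scalar costs an addition of points, see
Koblitz~\cite{Koblitz} and Solinas~\cite{Solinas}.

The usual candidate is the width-$w$ non-adjacent form, or \wNAF, whose
nonzero digits are at least $w$ positions apart and have minimal norm in their
residue classes modulo~$\tau^w$. Its analogue for the base $2$ is optimal, see
Reitwiesner~\cite{Reitwiesner} for $w=2$ and, among others, Muir and
Stinson~\cite{MS} for general~$w$. Heuberger and Krenn~\cite{HK-opt} proved
optimality for $\abs{p}\geq3$ and $w\geq4$.

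Our subject is the case $p=\pm1$, which for $q=2$ belongs to the Koblitz curves
in characteristic two. For these curves the \wNAF{} is optimal if
$w\in\{2,3\}$, see Avanzi, Heuberger and Prodinger~\cite{AHP1,AHP2} and
Gordon~\cite{Gordon}, but not if $w\in\{4,5,6\}$, see
Heuberger~\cite{Heuberger}. The computations in~\cite{HK-opt} led to the
conjecture that there are no further optimal cases of trace~$\pm1$. Krenn and
Ziegler~\cite[Theorems~2.3 and~2.4]{KZ} confirmed this for $q\leq500$, for
$w\leq3$, and for $w$ beyond an explicit bound $w_q>10^{15}$. They combine
Minkowski's lattice point theorem, Matveev's bound for linear forms in
logarithms, Baker--Davenport reduction and a computer search for each
$q\leq500$. We prove the whole conjecture without any of these tools.


\section{Expansions, the Result and an Overview}\label{sec:overview}

We first fix the terminology. Divisibility and congruences always refer to the
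ring~$\Ztau$.

\begin{definition}
  Let $w\geq2$ be an integer.
  \begin{enumerate}
  \item A \emph{minimal norm digit set} $\cD$ modulo $\tau^w$ consists of $0$
    and of one element of least absolute value from every residue class
    modulo $\tau^w$ whose elements are not divisible by~$\tau$.
  \item An \emph{expansion} of $z$ is a finite sum
    $z=\sum_{\ell\geq0}\sigma_\ell\tau^\ell$ with all $\sigma_\ell\in\cD$. Its
    \emph{weight} is the number of $\ell$ with $\sigma_\ell\neq0$. It is a
    \emph{\wNAF} if any two such $\ell$ differ by at least~$w$.
  \item The \wNAF{} is \emph{optimal} if no element of $\Ztau$ has an
    expansion of smaller weight than its \wNAF.
  \end{enumerate}
\end{definition}

The last item makes sense because every element of $\Ztau$ has exactly one
\wNAF, see Heuberger and Krenn~\cite{HK-analysis}. Our result is the
following.

\begin{theorem}\label{thm:main}
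  Let $q\geq2$ and $w\geq2$ be integers, let $p\in\{-1,1\}$, and let $\tau$ be
  a root of $X^2-pX+q$. Then the \wNAF{} with base $\tau$ and a minimal norm
  digit set modulo $\tau^w$ is optimal if and only if $q=2$ and
  $w\in\{2,3\}$.
\end{theorem}

This contains both main theorems of~\cite{KZ}. In particular, one may take
$w_2=4$, and $w_q=2$ for all $q\geq3$.

The shape of our counterexamples is taken from~\cite[Section~16]{KZ}, which in
turn builds on~\cite{HK-opt}. We describe it in the following terms.

\begin{definition}
  A pair $(A,C)$ of elements of $\Ztau$, neither divisible by $\tau$, is
  \emph{critical} if $A$ is a digit and $C$ is not. Its \emph{change} is
  $\Delta=\tau C-A$. We say that $\Delta$ \emph{can be compensated} if
  $\Delta\tau^{w-1}=B-D$ for some nonzero digits $B$ and~$D$.
\end{definition}

Clearly, if $\Delta$ can be compensated, then so can $-\Delta$.

\begin{lemma}\label{lem:criterion}
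  If there is a critical pair whose change can be compensated, then the
  \wNAF{} is not optimal.
\end{lemma}

\begin{proof}
  The element
  \begin{equation*}
    z=A\tau^{w-1}+B=C\tau^w+D
  \end{equation*}
  has an expansion of weight~$2$. As $\tau\nmid z$, its \wNAF{} starts with a
  nonzero digit followed by $w-1$ zeros. This digit is congruent to $z$ modulo
  $\tau^w$, so it is $D$, and the remaining digits form the \wNAF{} of~$C$.
  The latter has weight at least $2$, since $C$ is neither a digit nor
  divisible by~$\tau$. So the \wNAF{} of $z$ has weight at least~$3$.
\end{proof}

The digits fill a hexagon, and both $\tau^w/2$ and $\tau^{w+1}/2$ are midpoints
of edges of it. We need $C$ just outside the first of these edges and $A$ just
inside the second. The difficulty met in~\cite{KZ} is that the hexagon rotates
with $w$, so that it is hard to tell on which side of an edge a given lattice
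point lies. Our main observation is that there is no need to tell. The point
reflection in the midpoint of an edge preserves the lattice and exchanges the
two sides. Hence one of two lattice points $(\tau^w\pm\eps)/2$ is outside, and
a short $\eps$ is found by reducing $\tau^w$ modulo~$2$. This fails only if
both points are divisible by~$\tau$. In that case we move along a line of
lattice points until we cross the edge.

Part~\ref{part:lattice} carries this out and yields a critical pair with change
$\pm1$, $\pm(\tau-1)$ or $\pm(q-1)$. In Part~\ref{part:expansions} we
compensate these changes, treat the smallest window sizes and conclude.


\section{The Set-Up}\label{sec:setup}

The following notation is used until the final section, where the case $p=-1$
is reduced to $p=1$.

\begin{itemize}
\item We assume $p=1$, so that $\tau+\btau=1$ and $\tau\btau=q$. Since
  $1/\tau=(1-\tau)/q$, a rational integer is divisible by $\tau$ if and only
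  if it is divisible by~$q$.

\item For $k\in\Z$ and $z\in\C$ we put
  \begin{equation*}
    t_k(z)=2\operatorname{Re}(z/\tau^k).
  \end{equation*}
  These real linear forms serve as coordinates. They satisfy
  \begin{equation}\label{eq:t}
    t_{k-1}=t_k-q\,t_{k+1}
    \qquad\text{and}\qquad
    \abs{t_k(z)}\leq2\abs{z}\,q^{-k/2}.
  \end{equation}

\item We put $s_k=t_k(1)$, so that $t_k(\tau^j)=s_{k-j}$ and
  $\abs{s_k}\leq2q^{-k/2}$. The recurrence in~\eqref{eq:t} gives $s_{-1}=1$,
  $s_0=2$, $s_1=1/q$ and
  \begin{equation*}
    s_2=\frac{1-2q}{q^2},\quad
    s_3=\frac{1-3q}{q^3},\quad
    s_4=\frac{2q^2-4q+1}{q^4},\quad
    s_5=\frac{5q^2-5q+1}{q^5}.
  \end{equation*}

\item The general construction works under the condition
  \begin{equation}\label{eq:range}
    w\geq3\qquad\text{and}\qquad(q,w)\neq(2,3).
  \end{equation}
\end{itemize}


\section{Digit Sets}\label{sec:digits}

In this section we express in our coordinates the known description of $\cD$
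by a Voronoi cell~\cite{HK-analysis}, together with the uniqueness
of~$\cD$~\cite[Proposition~12.2]{KZ}.

\begin{lemma}\label{lem:no-ties}
  If $z\in\Ztau$ is not divisible by $\tau$ and $k\geq1$, then
  $t_k(z)\notin\Z$.
\end{lemma}

\begin{proof}
  As $\btau\equiv1\pmod\tau$, we have
  $q^kt_k(z)=z\btau^k+\bar z\tau^k\equiv z\pmod\tau$. If $t_k(z)$ were an
  integer, then the left-hand side would be divisible by~$\tau$.
\end{proof}

\begin{lemma}\label{lem:test}
  An element $z\in\Ztau$ with $\tau\nmid z$ is a digit if and only if
  \begin{equation}\label{eq:test}
    \abs{t_{w-1}(z)}\leq q,\qquad
    \abs{t_w(z)}\leq1,\qquad
    \abs{t_{w+1}(z)}\leq1.
  \end{equation}
  In particular, $\cD$ is unique and $\cD=-\cD$. The first inequality may be
  omitted if $t_w(z)t_{w+1}(z)\geq0$. Alternatively, the third may be omitted
  if $t_{w-1}(z)t_w(z)\geq0$.
\end{lemma}

\begin{proof}
  Put $\zeta=z/\tau^w$. Then $z$ has least absolute value in its class if and
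  only if $2\operatorname{Re}(\zeta\bar u)\leq\abs{u}^2$ for all $u\in\Ztau$.
  For $u=\pm\btau,\pm1,\pm\tau$ these are the inequalities~\eqref{eq:test}.

  Conversely, if \eqref{eq:test} holds, then it holds strictly by
  Lemma~\ref{lem:no-ties}. In the cyclic sequence
  $1,\tau,-\btau,-1,-\tau,\btau$, any two neighbours $u_1,u_2$ form a basis of
  $\Ztau$ and enclose an acute angle. Each nonzero $u\in\Ztau$ equals
  $au_1+bu_2$ for two such neighbours and integers $a,b\geq0$, and thus
  \begin{equation*}
    2\operatorname{Re}(\zeta\bar u)<a\abs{u_1}^2+b\abs{u_2}^2\leq\abs{u}^2.
  \end{equation*}
  So $z$ is the only element of least absolute value in its class. The last
  two assertions follow from $t_{w-1}=t_w-qt_{w+1}$.
\end{proof}


\part{The Part with the Lattice}\label{part:lattice}

\section{Lattice Points next to a Midpoint}\label{sec:midpoint}

The aim of this part is the following proposition.

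\begin{proposition}\label{pro:pair}
  If \eqref{eq:range} holds, then there is a critical pair with change
  $\pm1$, $\pm(\tau-1)$ or $\pm(q-1)$.
\end{proposition}

We prepare its proof by two lemmata. The first one is the reflection argument.
Call a point $A$ \emph{central} if
\begin{equation*}
  \abs{t_w(A)-\tfrac12}\leq\tfrac12
  \qquad\text{and}\qquad
  \abs{t_{w+1}(A)-1}\leq1.
\end{equation*}
Here $\frac12$ and $1$ are the values of $t_w$ and $t_{w+1}$ at the midpoint
$\tau^{w+1}/2$.

\begin{lemma}\label{lem:reflection}
  Let $A,C\in\Ztau$ be not divisible by~$\tau$. Suppose that $A$ is central
  and that $t_{w+1}(A)$ and $t_w(C)$ lie on opposite sides of~$1$. Then there
  is a critical pair with change $\pm(\tau C-A)$.
\end{lemma}

\begin{proof}
  Replacing $(A,C)$ by $(\tau^{w+1}-A,\tau^w-C)$ turns $t_w(A)$, $t_{w+1}(A)$
  and $t_w(C)$ into $1-t_w(A)$, $2-t_{w+1}(A)$ and $2-t_w(C)$. It thus
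  preserves the hypotheses, and it negates $\tau C-A$. So we may assume
  $t_{w+1}(A)<1<t_w(C)$. Then $t_w(A)$ and $t_{w+1}(A)$ lie in $[0,1]$. By
  Lemma~\ref{lem:test}, $A$ is a digit and $C$ is not.
\end{proof}

The second lemma provides the candidates for~$C$. Call $(q,w)$ \emph{special}
if $q$ is odd and $w\equiv1\pmod3$.

\begin{lemma}\label{lem:parity}
  There is an $\eps\in\{1,\tau,\btau\}$ such that the two points
  \begin{equation*}
    C_\pm=\frac{\tau^w\pm\eps}{2}
  \end{equation*}
  lie in $\Ztau$. If $(q,w)$ is not special, then neither is divisible
  by~$\tau$. If $(q,w)$ is special, then $\tau^{w-1}\equiv1\pmod2$ and
  $\eps=\tau$, and both points are divisible by~$\tau$.
\end{lemma}

\begin{proof}
  The nonzero classes modulo $2$ are those of $1$, $\tau$ and $\btau$, and
  $\tau^2=\tau-q$. For even $q$, all positive powers of $\tau$ are therefore
  congruent to~$\tau$. For odd $q$, we have $\tau^2\equiv\btau$ and
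  $\tau^3\equiv q\equiv1$. So $\eps$ exists, and $\tau^{w-1}\equiv1\pmod2$
  holds exactly in the special case. If $\eps\neq\tau$, then
  $2C_\pm\equiv\pm1\pmod\tau$, so $\tau\nmid C_\pm$. If $\eps=\tau$, then
  $C_\pm/\tau=(\tau^{w-1}\pm1)/2$, which lies in $\Ztau$ exactly in the
  special case.
\end{proof}


\section{Finding a Critical Pair}\label{sec:pair}

All our pairs come from lattice triangles. For $P\in\Ztau$ we consider
\begin{equation}\label{eq:triangle}
  A=\tau P+1\qquad\text{and}\qquad C\in\{P,\;P+1,\;P+\btau\}.
\end{equation}
Then $\tau\nmid A$, and $\tau C-A$ is $-1$, $\tau-1$ or $q-1$. It remains to
choose $P$ and $C$ such that Lemma~\ref{lem:reflection} applies.

\begin{proof}[Proof of Proposition~\ref{pro:pair} if $(q,w)$ is not special]
  The sides of the triangle in~\eqref{eq:triangle} are $1$, $\btau$
  and~$\tau$. So we can place it in such a way that both $C_+$ and $C_-$ are
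  vertices:
  \begin{equation*}
    \begin{array}{c|c|c|c}
      \eps & P & 2A-\tau^{w+1} & \abs{2A-\tau^{w+1}}^2\\ \hline
      1 & C_- & 2-\tau & q+2\\
      \btau & C_- & 2-q & (q-2)^2\\
      \tau & C_+-1 & 2-q-\tau & q^2-2q+2
    \end{array}
  \end{equation*}
  The entries of the last column are at most $q^w/4$. Indeed, they are at most
  $q^2$, which suffices unless $q=w=3$, and then they are at most~$5$. Hence
  $\abs{A-\tau^{w+1}/2}\leq q^{w/2}/4$, and $A$ is central by~\eqref{eq:t}.

  By Lemma~\ref{lem:no-ties}, none of $t_w(C_+)$, $t_w(C_-)$ and $t_{w+1}(A)$
  equals~$1$. Since $t_w(C_+)+t_w(C_-)=2$, the first two lie on opposite sides
  of~$1$. So Lemma~\ref{lem:reflection} applies with $C=C_+$ or with $C=C_-$.
\end{proof}

In the special case the roles are exchanged: we use one point $C$ and two
candidates for~$A$.

\begin{proof}[Proof of Proposition~\ref{pro:pair} if $(q,w)$ is special]
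  Here $q\geq3$ and $w=3m+1$ with $m\geq1$. For $h\in\frac12+\Z$ put
  \begin{equation*}
    P_h=\frac{\tau^w}{2}+h\tau
    \qquad\text{and}\qquad
    A_h=\tau P_h+1=\frac{\tau^{w+1}}{2}+h\tau^2+1.
  \end{equation*}
  By Lemma~\ref{lem:parity}, all $P_h$ lie in $\tau\Ztau$. By
  Lemma~\ref{lem:no-ties}, $s_{w-1}\neq0$, and with $h_0=-s_{w+1}/s_{w-1}$ we
  have
  \begin{equation}\label{eq:line}
    t_{w+1}(A_h)-1=(h-h_0)s_{w-1},
    \qquad
    t_w(A_h)-\tfrac12=hs_{w-2}+s_w.
  \end{equation}
  Choose $k\in\frac12+\Z$ with $k\leq h_0<k+1$ and let
  \begin{equation*}
    C=P_k+1=P_{k+1}+\btau.
  \end{equation*}
  Then $\tau\nmid C$, and both $(A_k,C)$ and $(A_{k+1},C)$ are of the
  form~\eqref{eq:triangle}. None of $t_{w+1}(A_k)$, $t_{w+1}(A_{k+1})$ and
  $t_w(C)$ equals $1$, and by~\eqref{eq:line} the first two lie on opposite
  sides of~$1$. So Lemma~\ref{lem:reflection} applies to one of the two pairs,
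  provided that $A_h$ is central for $h\in\{k,k+1\}$. For these $h$ we have
  $\abs{h-h_0}\leq1$, so $\abs{t_{w+1}(A_h)-1}\leq\abs{s_{w-1}}<1$. It remains
  to show that $\abs{hs_{w-2}+s_w}\leq\frac12$.

  If $w=4$, then $\abs{h_0}=(5q^2-5q+1)/(q^2(3q-1))$, which is $\frac{31}{72}$
  for $q=3$ and less than $\frac5{14}$ for $q\geq5$. Hence $h=\pm\frac12$ and
  $\abs{hs_2+s_4}\leq\frac5{18}+\frac29=\frac12$.

  Now let $w\geq7$, and put $T=q^{w-1}s_{w-1}=\tau^{3m}+\btau^{3m}$. This
  integer is nonzero, and it is even because $\tau^{3m}\equiv1\pmod2$. It
  factors as $T=U(U^2-3q^m)$ with $U=\tau^m+\btau^m\in\Z$. If $\abs{T}=2$,
  then $\abs{U}\leq2$ and so $\abs{U^2-3q^m}\geq5$, a contradiction. Hence
  $\abs{T}\geq4$. Multiplying out, we find
  \begin{equation*}
    s_{w-1}s_w-s_{w-2}s_{w+1}
    =-\frac{(\tau+\btau)(\tau-\btau)^2}{q^{w+1}}
    =\frac{4q-1}{q^{w+1}},
  \end{equation*}
  that is, $h_0s_{w-2}+s_w=(4q-1)/(q^2T)$. Therefore
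  \begin{equation*}
    \abs{hs_{w-2}+s_w}
    \leq\abs{s_{w-2}}+\frac{4q-1}{4q^2}
    <2\cdot3^{-5/2}+\frac13<\frac12.\qedhere
  \end{equation*}
\end{proof}


\part{The Part with the Expansions}\label{part:expansions}

\section{Compensating the Change}\label{sec:compensate}

We now write down the digits $B$ and $D$ for the changes occurring in
Proposition~\ref{pro:pair}. For $\pm1$ and $\pm(\tau-1)$ and larger parameters,
their existence was shown by a covering argument
in~\cite[Proposition~15.3]{KZ}.

\begin{lemma}\label{lem:comp-integer}
  Assume~\eqref{eq:range}. Then $1+j\tau^{w-1}$ is a digit for every $j\in\Z$
  with $\abs{2j+s_{w-1}}\leq q$. Consequently, $1$ and $q-1$ can be
  compensated.
\end{lemma}

\begin{proof}
  We have $\abs{s_{w\pm1}}<1$ and $\abs{s_w}\leq1/q$. This follows from
  $\abs{s_k}\leq2q^{-k/2}$ and, for $w=3$, from the value of~$s_3$. In
  particular, $1$ is a digit. For $j\neq0$ as in the statement we have
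  $\abs{2j}<q+1$, so $1\leq\abs{j}\leq q/2$. The point $z=1+j\tau^{w-1}$ has
  \begin{equation*}
    t_{w-1}(z)=2j+s_{w-1}\qquad\text{and}\qquad t_w(z)=j/q+s_w.
  \end{equation*}
  These numbers are bounded in absolute value by $q$ and $1$, respectively,
  and each is zero or has the sign of~$j$. So $z$ is a digit by
  Lemma~\ref{lem:test}. Finally, the condition on $j$ describes a closed
  interval of length $q$, which contains $q$ consecutive integers.
\end{proof}

\begin{lemma}\label{lem:comp-tau}
  Assume \eqref{eq:range} and $(q,w)\neq(2,5)$. Then $\tau-1$ can be
  compensated.
\end{lemma}

\begin{proof}
  Let $q=2$. The points $1\mp\tau^{w-2}$ differ by
  $-2\tau^{w-2}=(\tau-1)\tau^{w-1}$, and their coordinates $(t_w,t_{w+1})$ are
  $\pm(\frac34,\frac58)+(s_w,s_{w+1})$. By Lemma~\ref{lem:test}, both are
  digits if $\abs{s_w}\leq\frac14$ and $\abs{s_{w+1}}\leq\frac38$. This holds
  for $w\geq6$ because $\abs{s_k}\leq2^{1-k/2}$, and for $w=4$ because
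  $s_4=\frac1{16}$ and $s_5=\frac{11}{32}$.

  Let $q\geq3$. Put $e=\pm\eps/2$ if $(q,w)$ is not special and
  $e=\pm(\tau/2-1)$ if it is, with the sign chosen such that $t_w(e)\leq0$. By
  Lemma~\ref{lem:parity}, the points
  \begin{equation*}
    B=\frac{\tau^w}{2}+e
    \qquad\text{and}\qquad
    D=B-(\tau-1)\tau^{w-1}=-\frac{\tau^w}{2}+\tau^{w-1}+e
  \end{equation*}
  lie in $\Ztau$ and are not divisible by~$\tau$. We have $\abs{2e}^2\leq q$
  in the first case, and $\abs{2e}^2=q+2$ and $w\geq4$ in the second. So
  $\abs{2e}^2\leq q^{w-2}$, and \eqref{eq:t} gives
  \begin{equation*}
    \abs{t_{w-1}(e)}<1,\qquad
    -\tfrac1q\leq t_w(e)\leq0,\qquad
    \abs{t_{w+1}(e)}\leq q^{-3/2}<\tfrac15.
  \end{equation*}
  The coordinates $(t_{w-1},t_w,t_{w+1})$ of $B-e$ and $D-e$ are
  \begin{equation*}
    \Bigl(\frac12,\;1,\;\frac1{2q}\Bigr)
    \qquad\text{and}\qquad
    \Bigl(\frac32,\;-1+\frac1q,\;-\frac{5q-2}{2q^2}\Bigr).
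  \end{equation*}
  As $(5q-2)/(2q^2)\leq\frac{13}{18}<\frac45$, both $B$ and $D$
  satisfy~\eqref{eq:test}.
\end{proof}


\section{Non-Optimality for \texorpdfstring{$w=2$}{w=2}}\label{sec:w2}

For the smallest window we use the example of Krenn and
Ziegler~\cite[Proposition~13.1]{KZ}. They verify it by computer; in our
coordinates this takes a few lines.

\begin{proposition}\label{pro:w2}
  If $w=2$ and $q\geq3$, then the \wNAF{} is not optimal.
\end{proposition}

\begin{proof}
  Let $a=\lceil q/2\rceil$, $C=\tau-a$ and $A=\tau C+a$. Since $0<a<q$,
  neither $A$ nor $C$ is divisible by~$\tau$. From $q/2\leq a\leq(q+1)/2$ we
  get
  \begin{gather*}
    t_2(C)=\frac1q+a\,\frac{2q-1}{q^2}\geq1+\frac1{2q},\\
    \frac{(q-1)^2}{2q^2}\leq t_2(A)=2-a\,\frac{3q-1}{q^2}\leq\frac{q+1}{2q},\\
    0<t_3(A)=\frac1q+a\,\frac{2q^2-4q+1}{q^3}\leq1-\frac{3q-1}{2q^3}.
  \end{gather*}
  By Lemma~\ref{lem:test}, $(A,C)$ is a critical pair. Its change is~$-a$.

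  Let $z=1+j\tau$ with $j\in\{-1,a-1\}$, so that $\abs{j}\leq(q-1)/2$. Using
  $3q-1\leq q^2$, we obtain $\abs{t_1(z)}=\abs{2j+1/q}\leq q$ as well as
  \begin{equation*}
    -1\leq t_2(z)=\frac jq-\frac{2q-1}{q^2}\leq\frac12,
    \qquad
    \abs{t_3(z)}=\abs{js_2+s_3}\leq\frac{q-1}{2}\cdot\frac2q+\frac1q=1.
  \end{equation*}
  So $1-\tau$ and $1+(a-1)\tau$ are digits. They compensate the change $-a$,
  and Lemma~\ref{lem:criterion} applies.
\end{proof}


\section{The Optimal Cases}\label{sec:optimal}

The next proposition is known~\cite{AHP1,AHP2,Gordon}. For completeness we
include a proof, which follows the subadditivity method of Heuberger and
Krenn~\cite[Section~3]{HK-opt}.

\begin{proposition}\label{pro:optimal}
  If $q=2$ and $w\in\{2,3\}$, then the \wNAF{} is optimal.
\end{proposition}

\begin{proof}
  There are $2^{w-1}$ nonzero digits. By Lemma~\ref{lem:test}, they are $\pm1$
  for $w=2$, and $\pm1$ and $\pm\btau$ for $w=3$. By a \emph{term} we mean a
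  product $d\tau^k$ with a nonzero digit $d$ and an exponent $k\geq0$.

  We first show that a sum of two terms has a \wNAF{} of weight at most~$2$.
  It suffices to consider $z=c+d\tau^k\neq0$ with nonzero digits $c$, $d$ and
  $0\leq k<w$. For $w=2$ the possibilities are, up to sign,
  \begin{equation*}
    2=-\tau^3-\tau,\qquad 1+\tau=-\tau^3-1,\qquad 1-\tau=-\tau^2-1.
  \end{equation*}
  For $w=3$ we have $\abs{z}\leq3\sqrt2$, and equality is impossible because
  $\tau^2$ is not real. Write $z=\tau^j(C\tau^3+D)$ with $j\geq0$, $C\in\Ztau$
  and a nonzero digit~$D$. Then $\abs{C}<(3\sqrt2+\sqrt2)/(2\sqrt2)=2$. Thus
  $C\in\{0,\pm1,\pm\tau,\pm\btau\}$, so $C$ is zero or a term, as required.

  Now we show by induction on $n$ that a sum $z\neq0$ of at most $n$ terms has
  a \wNAF{} of weight at most~$n$. Write $z$ as such a sum with the least
  exponent $k$ as large as possible (note that $\tau^k\mid z$ bounds $k$) and,
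  subject to this, with as few terms of exponent below $k+w$ as possible.
  Suppose there were two such terms. The \wNAF{} of their sum has at most two
  terms, no exponent below $k$ and at most one exponent below $k+w$, so
  substituting it would contradict our choice. Hence $z=d\tau^k+\tau^{k+w}z'$,
  where $d$ is a digit and $z'$ is a sum of at most $n-1$ terms, and the claim
  follows.
\end{proof}


\section{Collecting the Results}\label{sec:proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $p=-1$, then $-\tau$ has trace~$1$. The bases $\tau$ and $-\tau$ have the
  same minimal norm digit set, and this set is symmetric by
  Lemma~\ref{lem:test}. Replacing $\sigma_\ell$ by $(-1)^\ell\sigma_\ell$
  therefore converts expansions in one base into expansions in the other
  without moving the nonzero digits. So we may assume $p=1$.

  Propositions~\ref{pro:w2} and~\ref{pro:optimal} settle all cases in which
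  \eqref{eq:range} fails. If \eqref{eq:range} holds and $(q,w)\neq(2,5)$, then
  Proposition~\ref{pro:pair} gives a critical pair, and its change can be
  compensated by Lemma~\ref{lem:comp-integer} or Lemma~\ref{lem:comp-tau}. If
  $(q,w)=(2,5)$, then $A=1-\tau^4=3\tau-1$ is a digit by
  Lemma~\ref{lem:comp-integer}, while $C=3$ is not, since
  $t_5(3)=\frac{33}{32}$. This pair is critical with change $1$, which can be
  compensated by the same lemma. In both situations Lemma~\ref{lem:criterion}
  shows that the \wNAF{} is not optimal.
\end{proof}


\end{document}
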